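\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\def\tO{\widetilde{O}}
\def\Nin{\mathcal{N}_{\mathrm{in}}}
\def\Nout{\mathcal{N}_{\mathrm{out}}}
\def\din{d_{\mathrm{in}}}
\def\dout{d_{\mathrm{out}}}
\def\Deltain{\Delta_{\mathrm{in}}}
\def\Deltaout{\Delta_{\mathrm{out}}}
\def\one{\mathbf{1}}
\def\push{\textup{\texttt{pushback}}\xspace}
\def\BiPPR{\textup{\texttt{BiPPR}}\xspace}
\def\balanced{\textup{\texttt{BalancedPush}}\xspace}
\def\splitwalk{\textup{\texttt{SplitWalk}}\xspace}

\title{A Short Proof of the PageRank Upper Bound\\ for Directed Graphs with Bounded In-Degree}
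\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of approximating the PageRank centrality $\pi(t)$ of one node in a directed graph with $n$ nodes, $m$ edges, in-degrees at most $\Deltain$, and out-degrees at most $\Deltaout$.
Thorup, Wang, Wei, and Yang [SODA '26] showed that constant relative error can be achieved with constant probability in time
$\tO\big(n^{1/2}\min\{\Deltain^{1/2}/n^{\gamma},\,\Deltaout^{1/2}/n^{\gamma},\,m^{1/4}\}\big)$,
where $\gamma\in(0,1/2]$ depends on $\Deltain$ and on the termination probability of the walk, and that this is optimal up to logarithmic factors.
Their algorithm classifies nodes by estimated PageRank and then runs a randomly rounded push process, which is analyzed as a stopped martingale.

We give a short, self-contained proof of this upper bound.
We run the ordinary deterministic push process and split what it leaves over by walk length.
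Short walks are sampled backwards and long walks are sampled forwards.
The resulting estimator is unbiased and bounded, so Chebyshev's inequality is the only tail bound we need.
The algorithm has to know only $n$ and $\Deltain$.
\end{abstract}

\section{Introduction}\label{sec:intro}

PageRank~\cite{BP98} measures the importance of a node by how likely a random walk is to end there.
The walk starts at a uniformly random node of a directed graph $G=(V,E)$.
At every step it stops with a constant probability $\alpha\in(0,1)$, and if it does not stop, it follows a uniformly random outgoing edge.
We write $\pi(t)$ for the probability that it stops at $t$.

The local estimation problem asks for $\pi(t)$ up to a constant relative error, with constant success probability, when $G$ is available only through queries.
Wang, Wei, Wen, and Yang~\cite{WWWY24} solved it in time
\[
  O\left(n^{1/2}\min\left\{\Deltain^{1/2},\ \Deltaout^{1/2},\ m^{1/4}\right\}\right),
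\]
where $n=|V|$, $m=|E|$, and $\Deltain$ and $\Deltaout$ are upper bounds on the in-degrees and out-degrees.
Thorup, Wang, Wei, and Yang~\cite{TWWY26} then showed that knowing $\Deltain$ saves a factor of $n^{\gamma}$, up to logarithms, where
\begin{equation}\label{eqn:gamma}
  \gamma=
  \begin{cases}
    \dfrac{\log(1/(1-\alpha))}{4\log\Deltain-2\log(1/(1-\alpha))}, & \text{if } \Deltain>1/(1-\alpha),\\[2ex]
    1/2, & \text{if } \Deltain\le 1/(1-\alpha).
  \end{cases}
\end{equation}
For constant $\Deltain$ the saving is polynomial.
To obtain it, they introduced a new randomized push process with a considerably longer analysis.
We show that the classical push process is enough.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{TWWY26}.

\begin{theorem}[{\cite[Theorem 1.1]{TWWY26}}]\label{thm:main}
There is an algorithm that is given $n$, $\Deltain$, $\Deltaout$, query access to $G$, and a node $t$, and that estimates $\pi(t)$ within relative error $1/2$ with probability at least $9/10$.
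Its expected running time is
\[
  \tO\left(n^{1/2}\min\left\{\Deltain^{1/2}\big/n^{\gamma},\ \Deltaout^{1/2}\big/n^{\gamma},\ m^{1/4}\right\}\right).
\]
\end{theorem}

Our version, Theorem~\ref{thm:final}, allows any relative error and does not use the value of $\Deltaout$.
The same paper also proves a matching lower bound, a separate result that we do not revisit.

The proof in~\cite{TWWY26} has several layers.
It identifies the nodes of large PageRank using Chernoff and union bounds.
At the other nodes it rounds residues at random, and it truncates the rounded process by comparison with a deterministic one.
It controls the rounding error by applying Freedman's inequality to a stopped martingale.
It also imports a bound on the cost of pushing from~\cite{WWWY24} and an estimator for $m$ from~\cite{GR08}.

Our proof needs no node classification, rounding, truncation, martingale, or estimate of $m$.
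It consists of the standard push invariant, one counting argument, the means and ranges of two random variables, and Chebyshev's inequality.
Everything other than Chebyshev's inequality is proved below.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model, reviews earlier work, and recalls the \push operation.
Section~\ref{sec:upper} describes the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
A node $v$ has in-neighbor set $\Nin(v)$ of size $\din(v)$ and out-neighbor set $\Nout(v)$ of size $\dout(v)$.
As in~\cite{TWWY26}, every out-degree is positive and there are no parallel edges; self-loops are allowed.
We assume $n\ge2$ and abbreviate
\[
  \beta=1-\alpha,\qquad M=\min\left\{\Deltain,\ \Deltaout,\ \sqrt m\right\}\ge1.
\]
Vectors are indexed by $V$.
The all-ones vector is $\one$, and $e_v$ is the unit vector at $v$.
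Constants in $O(\cdot)$ may depend on $\alpha$, and $\tO(\cdot)$ also suppresses powers of $\log n$.

\paragraph{$\alpha$-Discounted Random Walk and PageRank.}
We call the walk of Section~\ref{sec:intro}, from any starting node, an \emph{$\alpha$-discounted walk}.
It makes exactly $k$ moves with probability $\alpha\beta^k$.
Let $P$ be the transition matrix, so that $P(u,v)=1/\dout(u)$ if $(u,v)\in E$ and $P(u,v)=0$ otherwise.
Put $Q=\beta P$ and define the linear functional
\[
  S(x)=\sum_{k\ge0}\one^{\top}Q^kx .
\]
The series converges because $P$ is stochastic.
Conditioning on the number of moves gives
\begin{equation}\label{eqn:Z}
  \pi(t)=\frac{\alpha}{n}\,Z,\qquad\text{where } Z=S(e_t).
\end{equation}
It therefore suffices to estimate $Z$.

\paragraph{Graph-Access Model.}
We work in the arc-centric model of~\cite{WWWY24,TWWY26}.
One unit-time query returns the in-degree or out-degree of a node, its $i$-th in-neighbor or out-neighbor, or a uniformly random node of $G$.
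Arithmetic, random draws, and dictionary operations also have unit cost.
Implementing dictionaries by search trees would add one logarithmic factor.

\subsection{Literature Review}

The \push operation and its invariant are due to Andersen, Borgs, Chayes, Hopcroft, Mirrokni, and Teng~\cite{ABC+08}.
The \BiPPR algorithm of Lofgren, Banerjee, and Goel~\cite{LBG16} estimates the remainder of a push process with forward walks.
Its worst-case analysis by a variance bound is in~\cite{WWWY24}, which also shows that pushing down to threshold $\theta$ costs $O(Mn\pi(t)/\theta)$.
Inequality~\eqref{eqn:work} below is a version of that cost bound in which a quantity known to the algorithm replaces $n\pi(t)$.
Choosing the threshold adaptively, so that the two phases cost about the same, is also an established idea~\cite{LBGS14,WWWY24,TW25}.

The closest work is~\cite{TWWY26}, the only earlier proof of Theorem~\ref{thm:main} that we know of.
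We take two ideas from it.
The first is to separate short walks from long ones, and to sample the long ones by forcing a fixed number of extra moves.
The second is that at most $\Deltain^k$ walks of length $k$ end at any node.
The difference lies in the short walks.
In~\cite{TWWY26} their omission from the Monte Carlo estimates is a bias, which is tolerable only at nodes of large PageRank; this is why all other nodes must be handled by rounded pushes.
We estimate the contribution of the short walks directly.

We do this with an importance-weighted walk, a classical device that goes back to the von Neumann--Ulam method~\cite{FL50} and to Knuth's estimator for the size of a tree~\cite{Knu75}.
Wang~\cite{Wan24} used walks started at the target to estimate PageRank in undirected graphs, and \texttt{FORA}~\cite{WYX+17} starts walks from the residues of a forward push.
What we add is the observation that such walks, started from the residues of a backward push, cover the short lengths within the time bound of Theorem~\ref{thm:main}.

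\paragraph{Other Related Work.}
Thorup and Wang~\cite{TW25} proved that an adaptive form of \BiPPR is instance-optimal on a large class of graphs.
That result compares algorithms that are correct on all graphs.
As they point out, an algorithm that may rely on an in-degree bound can be faster, so their result does not yield Theorem~\ref{thm:main}.

\subsection{The \push Operation and the Invariant}

A push process maintains a vector $r$ of \emph{residues} and a scalar \emph{reserve} $p$, starting from $r=e_t$ and $p=0$.
A \push at node $v$ has two steps:
\begin{enumerate}
  \item set $a\gets r(v)$, then $r(v)\gets0$ and $p\gets p+a$;
  \item for each $u\in\Nin(v)$, add $\beta a/\dout(u)$ to $r(u)$.
\end{enumerate}
We call each addition in the second step an \emph{update} of $u$.
Residues always stay nonnegative.

\begin{lemma}[Invariant; cf.~\cite{ABC+08}]\label{lem:invariant}
After any sequence of \push operations, $p+S(r)=Z$.
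In particular, $p+\|r\|_1\le Z$.
\end{lemma}

\begin{proof}
The equality holds at the start.
A \push at $v$ adds $a$ to $p$ and adds $a(Qe_v-e_v)$ to $r$.
Since $S(e_v)=1+S(Qe_v)$, the sum $p+S(r)$ does not change.
The inequality follows because $\|r\|_1$ is the first term of the nonnegative series $S(r)$.
\end{proof}

\section{Our Upper Bound}\label{sec:upper}

Theorem~\ref{thm:main} is the case $c=1/2$ of the following statement, since $n^{\gamma}\ge1$.

\begin{theorem}\label{thm:final}
Given $n$, $\Deltain$, a node $t$, and $c\in(0,1)$, \splitwalk (Algorithm~\ref{alg:main}) returns $\hat\pi(t)$ with
\[
  \Pr\big\{|\hat\pi(t)-\pi(t)|\ge c\,\pi(t)\big\}\le\frac1{10}
\]
in expected time $O\big(c^{-2}\,n^{1/2-\gamma}M^{1/2}\log^2n\big)$.
\end{theorem}

\subsection{Technical Overview}

After pushing, it remains to estimate $S(r)$.
We cut this series at a length $K$:
\[
  Z=p+\underbrace{\sum_{k<K}\one^{\top}Q^kr}_{\text{short walks}}+\underbrace{\sum_{k\ge K}\one^{\top}Q^kr}_{\text{long walks}}.
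\]
To estimate a quantity of size at most $Z$ within a constant fraction of $Z$, it suffices to average $O(H)$ unbiased samples that lie in $[0,HZ]$.
So we only need samples with a small range.

For the short walks, we start at a node drawn in proportion to its residue and walk backwards.
The initial weight is $\|r\|_1$, which is at most $Z$ by the invariant, and each move multiplies the weight by at most $\beta\Deltain$.
Thus roughly $(\beta\Deltain)^K$ samples suffice, however far we have pushed.

For the long walks, we walk forwards from a random node, force the first $K$ moves, and read the residue at the endpoint.
A sample is $O(n\beta^K\|r\|_\infty)$.
This is the situation of \BiPPR with $n$ replaced by $N\approx n\beta^K$, so pushing and sampling can be balanced at cost about $\sqrt{MN}$.

Solving $(\beta\Deltain)^K=\sqrt{n\beta^K}$ gives $N=n^{1-2\gamma}$, which explains the exponent in~\eqref{eqn:gamma}.

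\subsection{Technical Details}

The parameters depend only on $n$, $\Deltain$, and $\alpha$:
\[
  \Delta=\max\{\Deltain,1/\beta\},\qquad
  \kappa=\frac{\log n}{\log(\beta\Delta^2)},\qquad
  K=\lfloor\kappa\rfloor+1,\qquad
  N=n\beta^{\kappa}.
\]
Since $\beta\Delta^2\ge1/\beta$, we have $K=O(\log n)$.
In both cases of~\eqref{eqn:gamma}, $2\gamma=\log(1/\beta)/\log(\beta\Delta^2)$, so $N=n^{1-2\gamma}\in[1,n]$.
Moreover $n=(\beta\Delta^2)^{\kappa}$, so $N=(\beta\Delta)^{2\kappa}$.
As $\beta\Delta\ge1$ and $K-1\le\kappa<K$, this gives
\begin{equation}\label{eqn:params}
  (\beta\Delta)^k\le\sqrt N\quad\text{for all }0\le k<K,
  \qquad\text{and}\qquad n\beta^K\le N.
\end{equation}

\paragraph{The push phase.}
Algorithm~\ref{alg:push} pushes in rounds, halving the threshold $\theta$ each time.
It keeps track of the number $W$ of updates and of $Y=p+\|r\|_1$.
Up to a constant factor, $N\theta/Y$ forward samples would suffice at the current threshold, and the algorithm stops as soon as its own work reaches this number.
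It then returns the state saved at the start of the current round.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \caption{$\balanced(t)$}\label{alg:push}
  $r\gets e_t$,\quad $p\gets0$,\quad $Y\gets1$,\quad $W\gets0$\;
  \For{$\theta=1/2,\ 1/4,\ 1/8,\ \dots$}{
    $(\bar p,\bar r)\gets(p,r)$\;
    \lIf{$N\theta\le(W+1)Y$}{\Return $(\bar p,\bar r,W)$}
    \While{\textup{some node $v$ has $r(v)>\theta$}}{
      $a\gets r(v)$,\quad $r(v)\gets0$,\quad $p\gets p+a$\;
      \For{\textup{each} $u\in\Nin(v)$}{
        add $\beta a/\dout(u)$ to both $r(u)$ and $Y$, and add $1$ to $W$\;
        \lIf{$N\theta\le(W+1)Y$}{\Return $(\bar p,\bar r,W)$}
      }
    }
  }
\end{algorithm}

\begin{lemma}\label{lem:push}
\balanced takes $O(\sqrt{MN}\log n)$ time, and its output satisfies
\[
  W=O(\sqrt{MN})\qquad\text{and}\qquad N\|\bar r\|_\infty\le2(W+1)Z.
\]
\end{lemma}

\begin{proof}
The value $Y$ starts at $1$ and never decreases.
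By Lemma~\ref{lem:invariant} it is at most $Z$ after any complete \push, and hence also partway through one.
At the start of a round all residues are at most $2\theta$.
So on return, $N\|\bar r\|_\infty\le2N\theta\le2(W+1)Z$.

To bound $W$, we show that at all times
\begin{equation}\label{eqn:work}
  W\le\frac{2M}{\beta}\cdot\frac{Y}{\theta}.
\end{equation}
Fix $h\ge0$, and call a node \emph{large} if its out-degree exceeds $h$.
Let $\ell$ be the maximum number of large in-neighbors of any node.
Every \push so far had $a>\theta$, because the threshold only decreases.
Hence at most $p/\theta\le Y/\theta$ of them have begun, and they made at most $\ell Y/\theta$ updates of large nodes.
An update of any other node $u$ raises $Y$ by at least $\beta\theta/\dout(u)$, where $\dout(u)\le h$, so there have been at most $hY/(\beta\theta)$ such updates.
Altogether $W\le(\ell+h/\beta)Y/\theta$.
Now $h=0$ gives $\ell\le\Deltain$, $h=\Deltaout$ gives $\ell=0$, and $h=\sqrt m$ gives $\ell\le\sqrt m$.
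The best of these three choices proves~\eqref{eqn:work}.

The stopping test is made after every change of $\theta$, $W$, or $Y$.
So just before any update we have $W+1<N\theta/Y$.
Multiplying this by~\eqref{eqn:work} gives $W^2\le2MN/\beta$ at that moment.
Thus $W$ never exceeds $\sqrt{2MN/\beta}+1$.

Finally, we bound the time.
There are $O(\log n)$ rounds, since the test succeeds once $\theta\le1/N$.
There are at most $W+1$ \push operations, since each one after the first clears a residue created by an update.
We store $r$ as a dictionary with at most $W+1$ entries.
At the start of a round we copy it and list the nodes above the threshold, and this list is then maintained in constant time per update or \push.
The total time is $O((W+1)\log n)$.
\end{proof}

\paragraph{The sampling phase.}
From now on $(\bar p,\bar r,W)$ is the output of \balanced, which is deterministic.
The pair $(\bar p,\bar r)$ was saved when no \push was in progress, so Lemma~\ref{lem:invariant} gives
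\begin{equation}\label{eqn:saved}
  \bar p+S(\bar r)=Z\qquad\text{and}\qquad\|\bar r\|_1\le S(\bar r)\le Z.
\end{equation}
If $\bar r=0$, we know $Z$ exactly.
Otherwise we use two random variables.

\begin{itemize}
  \item \emph{Backward sample $B$.}
  Draw $v_0$ from the distribution $\bar r/\|\bar r\|_1$ and set $w_0=\|\bar r\|_1$.
  For $k=1,\dots,K-1$, draw $v_k$ uniformly from $\Nin(v_{k-1})$ and set
  \[
    w_k=w_{k-1}\cdot\frac{\beta\,\din(v_{k-1})}{\dout(v_k)}.
  \]
  If $\Nin(v_{k-1})$ is empty, set $v_k=v_{k-1}$ and $w_k=0$ instead.
  Let $B=w_0+\dots+w_{K-1}$.

  \item \emph{Forward sample $F$.}
  From a uniformly random node, make $K$ moves along uniformly random outgoing edges, and then continue with an $\alpha$-discounted walk.
  Let $F=n\beta^K\bar r(u)/\alpha$, where $u$ is the node at which the walk stops.
\end{itemize}

\begin{lemma}\label{lem:samples}
We have $\E[B+F]=S(\bar r)$ and $0\le B+F\le HZ$, where $H=K\sqrt N+2(W+1)/\alpha$.
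\end{lemma}

\begin{proof}
Define vectors $x_k=\E[w_ke_{v_k}]$.
Then $x_0=\bar r$, and conditioning on the walk up to $v_{k-1}$ gives
\[
  x_k(u)=\sum_{v\in\Nout(u)}x_{k-1}(v)\cdot\frac1{\din(v)}\cdot\frac{\beta\,\din(v)}{\dout(u)}=(Qx_{k-1})(u).
\]
Hence $\E[B]=\sum_{k<K}\one^{\top}Q^k\bar r$.
By~\eqref{eqn:params} and~\eqref{eqn:saved}, $0\le w_k\le(\beta\Delta)^k\|\bar r\|_1\le\sqrt N\,Z$ for each $k<K$.
So $0\le B\le K\sqrt N\,Z$.

The forward walk makes $k\ge K$ moves with probability $\alpha\beta^{k-K}$, and given $k$, the mean of $\bar r(u)$ is $\one^{\top}P^k\bar r/n$.
Hence $\E[F]=\sum_{k\ge K}\one^{\top}Q^k\bar r$.
By~\eqref{eqn:params} and Lemma~\ref{lem:push}, $0\le F\le N\|\bar r\|_\infty/\alpha\le2(W+1)Z/\alpha$.
Adding the statements for $B$ and $F$ proves the lemma.
\end{proof}

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \caption{$\splitwalk(t,c)$}\label{alg:main}
  $(\bar p,\bar r,W)\gets\balanced(t)$\;
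  \lIf{$\bar r=0$}{\Return $\alpha\bar p/n$}
  $H\gets K\sqrt N+2(W+1)/\alpha$,\quad $n_r\gets\lceil10H/c^2\rceil$\;
  $X\gets$ the average of $n_r$ independent copies of $B+F$\;
  \Return $\hat\pi(t)=\alpha(\bar p+X)/n$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
If $\bar r=0$, the output is exact and Lemma~\ref{lem:push} bounds the time.
Otherwise, Lemma~\ref{lem:samples} and~\eqref{eqn:saved} give $\E[\bar p+X]=Z$ and
\[
  \Var[X]\le\frac{\E[(B+F)^2]}{n_r}\le\frac{HZ\cdot S(\bar r)}{n_r}\le\frac{c^2Z^2}{10}.
\]
By Chebyshev's inequality, $|\bar p+X-Z|\ge cZ$ has probability at most $1/10$.
By~\eqref{eqn:Z}, this is the claimed error guarantee.

Once the prefix sums of the nonzero entries of $\bar r$ are computed, $v_0$ can be drawn by binary search.
So one copy of $B+F$ takes expected time $O(K+\log n)=O(\log n)$.
By Lemma~\ref{lem:push}, $n_r=O(c^{-2}\sqrt{MN}\log n)$.
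Including the push phase, the expected time is $O(c^{-2}\sqrt{MN}\log^2n)$, and $\sqrt N=n^{1/2-\gamma}$.
\end{proof}

\paragraph{Remark.}
The quantity $M$ appears only in the analysis.
The stopping test bounds $W$ in terms of $N\theta/Y$, inequality~\eqref{eqn:work} bounds it in terms of $MY/\theta$, and the ratio $Y/\theta$ cancels in the product.
This is why the algorithm needs no advance knowledge of $m$, $\Deltaout$, or $\pi(t)$.

\end{document}
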